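\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ph}[1]{\varphi^{[#1]}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{EX}[THE]{Example}
\newtheorem{PROBLEM}[THE]{Problem}

\begin{document}

\title{Hypercyclicity of composition operators\\ in bounded domains and in affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\CC^N$ be a bounded domain which is hyperconvex, or pseudoconvex and Runge. We prove that a composition operator $C_\varphi$ on $\OO(\Omega)$ is hypercyclic exactly when $\varphi$ is injective, has Runge image and has no relatively compact orbit, and that it is then mixing of all orders. For automorphisms, the run-away property characterises universality in every bounded simply connected domain.

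In contrast, some bounded complete hyperbolic domains carry hypercyclic composition operators which are not hereditarily hypercyclic. This answers a question of Zaj\k{a}c. Finally, a smooth affine variety with a hypercyclic composition operator is uniruled by affine lines, and in dimension two it is biholomorphic to the product of a curve and $\CC$.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a holomorphic self-map of a connected complex manifold $\Omega$ of dimension $N$. It acts on the Fr\'echet space $\OO(\Omega)$ by the operator $C_\varphi f=f\circ\varphi$. This paper concerns three questions: how to recognise from the dynamics of $\varphi$ that $C_\varphi$ is hypercyclic, whether $C_\varphi$ is then hereditarily hypercyclic, and which manifolds carry such an operator at all.

In the plane these questions are well understood. Extending the theorems of Birkhoff for $\CC$ and of Seidel and Walsh for the disc, Bernal-Gonz\'alez and Montes-Rodr\'iguez \cite{BM} treated sequences of automorphisms, and Grosse-Erdmann and Mortini \cite{GM} treated general self-maps. In a simply or infinitely connected domain, $C_\varphi$ is hypercyclic precisely when $\varphi$ is injective, has Runge image and has run-away iterates. The other planar domains carry no hypercyclic $C_\varphi$.

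For Stein manifolds, Zaj\k{a}c \cite{Z} characterised hypercyclicity by the holomorphic convexity of disjoint unions $K\cup\ph n(K)$, where $\ph n$ is the $n$-th iterate. Andrist and Wold \cite{AW} built their generalised translations on this condition. As convexity of a union is hard to decide, Zaj\k{a}c introduced the class $\mathcal S$ of manifolds in which the three planar conditions suffice. He showed that manifolds with relatively compact Carath\'eodory balls lie in $\mathcal S$, and that in them hypercyclicity is always hereditary. He asked whether the latter can fail in some Stein manifold \cite[Problem 5.4]{Z}.

Our main result, Theorem \ref{main}, shows that the planar description holds in all bounded hyperconvex domains and in all bounded pseudoconvex Runge domains, and that hypercyclicity there implies mixing of all orders. In particular it holds in every bounded pseudoconvex domain with H\"older boundary. No peak functions and no completeness are needed, although such domains may be incomplete even for the Kobayashi distance (see \cite{JP}). Instead, the map itself supplies the separating functions: for a suitable $m$, the displacement $\ph m(z)-z$ is very small on $\ph n(K)$ and is bounded away from zero near $K$ (Theorem \ref{thin}). For automorphisms we also extend the Seidel--Walsh theorem to all simply connected domains of finite volume in $\CC^N$, pseudoconvex or not (Theorem \ref{aut}).

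In Section \ref{sec_her} we show that boundedness and pseudoconvexity alone are not enough. Zaj\k{a}c's problem is answered by an explicit self-map of a product of two punctured discs and a disc, and also by an automorphism of a bounded complete hyperbolic domain in $\CC^4$ (Theorem \ref{counter}).

Section \ref{sec_fin} deals with the counterpart of the planar theorem on finitely connected domains. For $N\geq3$ we determine, up to isotopy, the smoothly bounded pseudoconvex domains which carry a hypercyclic composition operator (Theorem \ref{isotopy}). We then find an obstruction of a different kind: such an operator forces symplectic homology to vanish (Theorem \ref{SH}). On an affine variety this produces algebraic curves, even though $\varphi$ is only holomorphic, and it leads to a complete answer for surfaces (Theorem \ref{affine}).

\section{Preliminaries}

Manifolds are connected, countable at infinity and of positive dimension. We write $\DD$ for the unit disc, $\DD_*=\DD\setminus\{0\}$ and $\CC_*=\CC\setminus\{0\}$. We call $\Omega$ \emph{bounded} if it is an embedded, not necessarily closed, complex submanifold of a ball in some $\CC^M$. Bounded domains in $\CC^N$ and relatively compact domains in Stein manifolds are of this kind.

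A sequence $(\varphi_l)_l$ of self-maps is \emph{run-away} if each compact $K$ satisfies $\varphi_l(K)\cap K=\varnothing$ for some $l$. It is \emph{compactly divergent} if this holds for all large $l$. Thus run-away means that some subsequence is compactly divergent, and compactly divergent means that all subsequences are run-away.

A sequence $(T_l)_l$ of operators on $\OO(\Omega)$ is \emph{universal} if $\{T_lf\}_l$ is dense for some $f$, and \emph{hereditarily universal} if all its subsequences are universal. By Birkhoff's transitivity theorem \cite[Theorem 1]{GE}, it is universal as soon as any two non-empty open sets $U,V$ satisfy $T_l(U)\cap V\neq\varnothing$ for some $l$. The operator $C_\varphi$ is \emph{(hereditarily) hypercyclic with respect to} $(n_l)_l$ if $(C_{\ph{n_l}})_l$ is (hereditarily) universal. When no sequence is named, $n_l=l$ is meant.

\begin{DEF}
The operator $C_\varphi$ is \emph{mixing of all orders} if for any non-empty open sets $U_0,\dots,U_r\subset\OO(\Omega)$ there is $p\geq1$ with the following property. Whenever $n_0=0$ and $n_j-n_{j-1}\geq p$ for $1\leq j\leq r$, some $f$ satisfies $f\circ\ph{n_j}\in U_j$ for all $j$.
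\end{DEF}

The case $r=1$ already gives hereditary hypercyclicity.

Following \cite{Z}, we call compact sets $K,L\subset\Omega$ \emph{separable} if, for some $F\in\OO(\Omega)$, the polynomial hulls of $F(K)$ and $F(L)$ are disjoint. A compact set is \emph{$\Omega$-convex} if it equals its holomorphic hull $\widehat K_\Omega$. A domain $U\subset\Omega$ is \emph{Runge} in $\Omega$ if $\OO(\Omega)$ is dense in $\OO(U)$. If $\varphi$ is injective and $\varphi(\Omega)$ is Runge, then $C_\varphi$ has dense range, as one sees by approximating $h\circ\varphi^{-1}$. The same then holds for its powers.

In a Stein manifold we use the Oka--Weil theorem and the following two facts (see \cite[Chapter 2]{F} and \cite[Theorem 5.1.6]{H}).
\begin{itemize}
\item[(s1)] A continuous plurisubharmonic function on $\Omega$ has the same maximum on $K$ and on $\widehat K_\Omega$.
\item[(s2)] If $V$ is a neighbourhood of an $\Omega$-convex compact set $K$, there is a smooth strictly plurisubharmonic exhaustion function which is negative on $K$ and positive outside $V$.
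\end{itemize}

\begin{THE}[{\cite[Proposition 3.1 and Theorem 3.4]{Z}}]\label{zajac}
Let $\Omega$ be Stein and let $C_\varphi$ be hypercyclic. Then $\varphi$ is injective, $\varphi(\Omega)$ is Runge in $\Omega$, and $(\ph n)_n$ is run-away. Moreover, for each $\Omega$-convex compact $K$ there is $n$ such that $K$ and $\ph n(K)$ are disjoint and have $\Omega$-convex union.
\end{THE}

A Stein manifold belongs to $\mathcal S$ if $C_\varphi$ is hypercyclic with respect to $(n_l)_l$ whenever $\varphi$ is injective, $\varphi(\Omega)$ is Runge and $(\ph{n_l})_l$ is run-away.

\section{General results}

We first record the usual passage from separability to approximation, in a form which does not require $\Omega$ to be Stein.

\begin{LEM}\label{glue}
Let $\psi\in\OO(\Omega,\Omega)$ be such that $C_\psi$ has dense range, and let $K,K'$ be compact sets with $K$ and $\psi(K')$ separable. For any $g,h\in\OO(\Omega)$ and $\epsilon>0$ there is $f\in\OO(\Omega)$ with $|f-g|<\epsilon$ on $K$ and $|f\circ\psi-h|<\epsilon$ on $K'$.
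\end{LEM}

\begin{proof}
Choose $h_1\in\OO(\Omega)$ with $|h_1\circ\psi-h|<\epsilon/2$ on $K'$, and a separating function $F$. By Runge's theorem there are polynomials $P$ arbitrarily close to $0$ on $F(K)$ and to $1$ on $F(\psi(K'))$. Take $f=g+(P\circ F)(h_1-g)$.
\end{proof}

We shall obtain separability by adding two bounded plurisubharmonic functions. One depends only on the manifold, and the other comes from the dynamics.

\begin{DEF}
A Stein manifold $\Omega$ is \emph{b-convex} if for each compact $K$ there are an open set $U$ with $K\subset U\Subset\Omega$ and a continuous plurisubharmonic function $u:\Omega\to[0,1]$ which vanishes on $K$ and is positive on $\partial U$.
\end{DEF}

\begin{EX}\label{examples}
(1) Suppose that $\Omega$ is \emph{hyperconvex}, that is, it is Stein and has a continuous plurisubharmonic function $\rho<0$ with $\{\rho\leq c\}$ compact for all $c<0$. Then $\Omega$ is b-convex: take $c=\max_K\rho$, $U=\{\rho<c/2\}$ and $u=\max(\rho-c,0)/|c|$. Bounded pseudoconvex domains with Lipschitz boundary \cite{D}, and even with H\"older boundary \cite{Ch}, are hyperconvex.

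(2) Suppose that $\Omega$ is Stein and that hulls of compact sets with respect to bounded holomorphic functions are compact. Let $U\Subset\Omega$ be a neighbourhood of this hull of $K$. Finitely many bounded holomorphic functions $F_j$, with $|F_j|\leq1$ on $K$, satisfy $\max_j|F_j|>1$ on $\partial U$. A small multiple of $\max_j\max(|F_j|-1,0)$ then serves as $u$. This covers bounded pseudoconvex domains which are Runge in $\CC^N$, and also Stein manifolds with relatively compact Carath\'eodory balls.
\end{EX}

\begin{DEF}
A sequence $(L_l)_l$ of compact subsets of $\Omega$ is \emph{thin} if, given a compact set $Q$ and $\epsilon>0$, for every sufficiently large $l$ there is a continuous plurisubharmonic function $v_l:\Omega\to[-1,0]$ with $v_l=-1$ on $L_l$ and $v_l>-\epsilon$ on $Q$.
\end{DEF}

\begin{PROP}\label{sep}
Let $\Omega$ be b-convex, let $(L_l)_l$ be thin, let $K$ be compact and let $r\geq1$. There is $p$ such that $K$ and $L=L_{l_1}\cup\dots\cup L_{l_r}$ are separable whenever $l_1,\dots,l_r\geq p$.
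\end{PROP}

\begin{proof}
Take $U$ and $u$ for $K$, and put $\delta=\min_{\partial U}u\in(0,1]$. Choose $p$ so that, for $l\geq p$, the functions $v_l$ exist with $Q=\overline U$ and $\epsilon=\delta/r$. The sum $v=v_{l_1}+\dots+v_{l_r}$ satisfies $v\leq-1$ on $L$ and $v>-\delta$ on $\overline U$. In particular $L\cap\overline U=\varnothing$.

Now $u+v\leq0$ on $K\cup L$, while $u+v>0$ on $\partial U$. By (s1), the hull of $K\cup L$ misses $\partial U$. The function equal to $0$ on $U$ and to $1$ outside $\overline U$ is therefore holomorphic near this hull. The Oka--Weil theorem gives $F\in\OO(\Omega)$ with $|F|<1/3$ on $K$ and $|F-1|<1/3$ on $L$.
\end{proof}

The next theorem is the key step.

\begin{THE}\label{thin}
Let $\Omega$ be bounded and let $(\varphi_l)_l$ be a compactly divergent sequence of holomorphic self-maps. Suppose that either $\varphi_l=\ph l$ for some $\varphi$, or all $\varphi_l$ are automorphisms. Then $(\varphi_l(K))_l$ is thin for every compact $K\subset\Omega$.
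\end{THE}

Nothing is assumed about the boundary. One could try to obtain thinness from the locally uniform decay of the pluricomplex Green function as its pole leaves $\Omega$, but theorems on such decay, like Herbort's \cite{He}, need quantitative boundary hypotheses.

\begin{proof}
After rescaling, $\Omega\subset\CC^M$ has diameter at most $1$. Fix $Q$ and $\epsilon$, and an open set $V$ with $Q\subset V\Subset\Omega$. The Euclidean distance $\eta$ from $Q$ to $\Omega\setminus V$ is positive. Choose $\delta\in(0,1)$ with $\delta^\epsilon<\eta$.

By Montel's theorem the maps $\varphi_l|_K$ form a totally bounded family for the supremum norm. So the indices can be divided into finitely many classes such that $\|\varphi_m-\varphi_l\|\leq\delta$ on $K$ whenever $l$ and $m$ are in the same class. Every sufficiently large $l$ lies in an infinite class. Fix such an $l$.

For $m>l$ we have $\varphi_m=\psi_m\circ\varphi_l$, where $\psi_m=\ph{m-l}$ in the first case and $\psi_m=\varphi_m\circ\varphi_l^{-1}$ in the second. In both cases $(\psi_m)_m$ is compactly divergent. Hence we can choose $m>l$ in the class of $l$ with $\psi_m(Q)\cap V=\varnothing$. The holomorphic map $D(z)=\psi_m(z)-z$ satisfies
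$$\|D\|\leq1\text{ on }\Omega,\qquad \|D\|\leq\delta\text{ on }\varphi_l(K),\qquad \|D\|\geq\eta>\delta^\epsilon\text{ on }Q.$$
Thus $v_l=\max\bigl(-1,\ \log\|D\|/|\log\delta|\bigr)$ has the required properties.
\end{proof}

The proof uses compact divergence of the whole sequence of iterates. In taut manifolds this follows from a theorem of Abate \cite[Theorem 2.4.3]{A}. We do not assume tautness, so we include an argument in the manner of Ca\l ka \cite{Ca}.

\begin{LEM}\label{dich}
Let $\Omega$ be bounded and $\varphi\in\OO(\Omega,\Omega)$. If no orbit of $\varphi$ is relatively compact in $\Omega$, then $(\ph n)_n$ is compactly divergent.
\end{LEM}

\begin{proof}
The Kobayashi distance $k$ induces the topology of $\Omega$, and $\varphi$ does not increase it. Suppose that the iterates are not compactly divergent. Then there are $z_j\to a\in\Omega$ and $n_j\to\infty$ with $\ph{n_j}(z_j)\to b\in\Omega$, and hence $\ph{n_j}(a)\to b$. We may assume that $m_j=n_{j+1}-n_j\to\infty$. With $b_n=\ph n(b)$ we get
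$$k(b_{m_j},b)\leq k(b,\ph{n_j}(a))+k(\ph{n_{j+1}}(a),b)\to0.$$
For fixed $s$, the sequence $n\mapsto k(b_{n+s},b_n)$ is non-increasing, and along $n=m_j$ it tends to its initial value. Therefore $k(b_{n+s},b_n)=k(b_s,b)$ for all $n,s\geq0$.

Choose $\epsilon>0$ so that $B=\{z:k(z,b)<\epsilon\}$ is relatively compact. The set $R=\{n\geq1:b_n\in B\}$ is infinite. By total boundedness there is a finite set $R_0\subset R$ such that each $n\in R$ satisfies $k(b_n,b_r)<\epsilon$ for some $r\in R_0$. If moreover $n>J:=\max R_0$, then $k(b_{n-r},b)=k(b_n,b_r)<\epsilon$, so $n-r\in R$. Descending in this way from arbitrarily large elements, we see that the gaps of $R\cup\{0\}$ are at most $J$. The orbit of $b$ thus lies in the compact set $\bigcup_{i=0}^J\ph i(\overline B)$, a contradiction.
\end{proof}

\section{Simple characterisation in bounded domains}

\begin{THE}\label{main}
Let $\Omega$ be a bounded b-convex Stein manifold, for instance a bounded hyperconvex domain or a bounded pseudoconvex Runge domain in $\CC^N$. For $\varphi\in\OO(\Omega,\Omega)$ the following are equivalent:
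\begin{enumerate}
\item[(1)] $C_\varphi$ is hypercyclic;
\item[(2)] $\varphi$ is injective, $\varphi(\Omega)$ is Runge in $\Omega$, and no orbit of $\varphi$ is relatively compact in $\Omega$;
\item[(3)] $C_\varphi$ is hereditarily hypercyclic;
\item[(4)] $C_\varphi$ is mixing of all orders.
\end{enumerate}
In particular, $\Omega\in\mathcal S$.
\end{THE}

By Example \ref{examples}(2), for bounded manifolds this contains the hypercyclicity statements of \cite[Theorems 4.2 and 5.3]{Z}.

\begin{proof}
The implications (4)$\Rightarrow$(3)$\Rightarrow$(1) are clear. The closure of a relatively compact orbit is mapped into itself, so such an orbit prevents every subsequence of the iterates from being run-away. With Theorem \ref{zajac} this gives (1)$\Rightarrow$(2). It also shows that $\Omega\in\mathcal S$ follows from (2)$\Rightarrow$(3).

Assume (2) and fix a compact set $K$. By Lemma \ref{dich} and Theorem \ref{thin}, the sequence $(\ph n(K))_n$ is thin. We prove by induction on $r$ that there is $p$ with the following property: if $0=n_0<\dots<n_r$ have gaps at least $p$, then for all $g_0,\dots,g_r\in\OO(\Omega)$ and $\epsilon>0$ some $f\in\OO(\Omega)$ satisfies
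$$|f\circ\ph{n_j}-g_j|<\epsilon\text{ on }K,\qquad j=0,\dots,r.$$
This implies (4), and it is trivial for $r=0$.

For $r\geq1$, take $p$ large enough both for the case $r-1$ and for Proposition \ref{sep}. There is $h\in\OO(\Omega)$ with $|h\circ\ph{n_j-n_1}-g_j|<\epsilon/2$ on $K$ for $j=1,\dots,r$. Put $\psi=\ph{n_1}$ and $K'=\bigcup_{j=1}^r\ph{n_j-n_1}(K)$. The sets $K$ and $\psi(K')=\bigcup_{j=1}^r\ph{n_j}(K)$ are separable by Proposition \ref{sep}, and $C_\psi$ has dense range. Lemma \ref{glue}, applied to $g_0$, $h$ and $\epsilon/2$, gives $f$.
\end{proof}

For automorphisms we can treat arbitrary sequences, and convexity can be replaced by a topological assumption.

\begin{THE}\label{aut}
Let $\Omega$ be one of the following:
\begin{enumerate}
\item[(a)] a bounded b-convex Stein manifold;
\item[(b)] a hyperconvex Stein manifold;
\item[(c)] a domain of finite volume in $\CC^N$ with $H^1(\Omega;\ZZ)=0$.
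\end{enumerate}
Let $(\varphi_l)_l$ be a sequence of automorphisms of $\Omega$. Then $(C_{\varphi_l})_l$ is universal if and only if $(\varphi_l)_l$ is run-away, and hereditarily universal if and only if $(\varphi_l)_l$ is compactly divergent.
\end{THE}

In case (c) we use logarithms of Jacobians, as Siu \cite{Si} did in his work on the Serre problem.

\begin{proof}
Let $f$ be a universal function and $K$ a compact set. Some $f\circ\varphi_l$ is within $1/2$ of the constant $\max_K|f|+1$ on $K$, and then $\varphi_l(K)\cap K=\varnothing$. This gives necessity in both statements.

For sufficiency it is enough to prove universality when $(\varphi_l)_l$ is compactly divergent. Note that $(\varphi_l^{-1})_l$ is then compactly divergent too. By Lemma \ref{glue} and Birkhoff's theorem, we only have to separate a given compact set $K$ from $\varphi_l(K)$ for large $l$.

In case (a), apply Theorem \ref{thin} and Proposition \ref{sep}. In case (b), take $\rho$ as in Example \ref{examples}(1). Since $\rho\circ\varphi_l^{-1}\to0$ locally uniformly, the functions $\max(-1,\rho\circ\varphi_l^{-1}/|\max_K\rho|)$ show that $(\varphi_l(K))_l$ is thin. Proposition \ref{sep} applies again.

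In case (c), let $K'\subset\Omega$ be a compact neighbourhood of $K$. The sub-mean value inequality gives
$$\max_K|\det\varphi_l'|^2\leq C\int_{K'}|\det\varphi_l'|^2=C\,\mathrm{vol}\,\varphi_l(K')\to0,$$
because $\Omega$ has finite volume and $\varphi_l(K')$ leaves every compact set. The same holds for $\varphi_l^{-1}$. Hence, for large $l$, the function $J_l=\det(\varphi_l^{-1})'$ satisfies $|J_l|<1$ on $K$ and, by the chain rule, $|J_l|>1$ on $\varphi_l(K)$. As $H^1(\Omega;\ZZ)=0$, it has a holomorphic logarithm. This logarithm sends $K$ into the left half-plane and $\varphi_l(K)$ into the right one, so it separates them.
\end{proof}

Case (c) has no analogue for maps which are not onto.

\begin{EX}
The formula $(x,y)\mapsto(x^2\bar x,xy\bar x,y^2\bar x,x^2\bar y,xy\bar y,y^2\bar y)$ induces a totally real embedding of $\PP^1$ into $\PP^5$. Indeed, it is the restriction to the antidiagonal of a holomorphic embedding of $\PP^1\times\PP^1$. The formula commutes with multiplication by $e^{it}$, so the tautological circle bundle over the image is $S^3$. Let $U$ be a Stein tubular neighbourhood of the image and put
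$$\Omega=\{z\in\CC^6:0<\|z\|<1,\ [z]\in U\}.$$
This bounded pseudoconvex domain is homotopy equivalent to $S^3$. The map $\varphi(z)=z/2$ is injective and has compactly divergent iterates. Its image $\Omega\cap\{\|z\|<1/2\}$ is Runge in $\Omega$, by (s1) and the Oka--Weil theorem. However, the mean value over a circle $\{e^{it}z_0\}\subset\Omega$ is a non-zero $C_\varphi$-invariant functional. So $C_\varphi$ is not hypercyclic.
\end{EX}

\begin{PROBLEM}
Does Theorem \ref{main} hold in hyperconvex Stein manifolds which are not bounded?
\end{PROBLEM}

\section{Failure of hereditary hypercyclicity}\label{sec_her}

Define $q_1=4$, $n_k=2^{q_k^2}$, $q_{k+1}=n_k^2$, and
$$\theta=\sum_{k\geq1}\frac1{q_k},\qquad\lambda=e^{2\pi i\theta},\qquad f(z)=\sum_{k\geq1}2^{-k}z^{q_k}.$$
Note that $|f|<1$ on $\DD$.

\begin{THE}\label{counter}
\begin{enumerate}
\item[(1)] Let $\varphi$ be the self-map of $\DD_*\times\DD_*\times\DD$ given by
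$$\varphi(t,z,s)=\Bigl(\frac t2,\ \lambda z,\ \frac{s+tf(z)}2\Bigr).$$
Then $C_\varphi$ is hypercyclic with respect to $(n_k)_k$, but not with respect to $(q_k)_k$.
\item[(2)] Some bounded Kobayashi complete domain in $\CC^4$ has an automorphism with the same two properties.
\end{enumerate}
\end{THE}

Both domains are complete hyperbolic, hence taut and pseudoconvex. So the assumption $\Omega\in\mathcal S$ cannot be removed from \cite[Theorem 5.2]{Z}, nor b-convexity from Theorem \ref{main}. Products with the identity of a polydisc give examples in higher dimensions.

We start from a skew product over a Liouville rotation, a device familiar from ergodic theory (cf. \cite{Fu}), and then lift it to bounded domains. On $Y=\DD_*\times\CC$ consider the automorphism $G(z,w)=(\lambda z,w+f(z))$. For $n\in\ZZ$ we have $G^{[n]}(z,w)=(\lambda^nz,w+f_n(z))$, where $|f_n|\leq|n|$.

\begin{LEM}\label{skew}
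We have $|f_{q_k}(1/2)|\leq1$ for all $k$. On the other hand, each compact set $E\subset Y$ is separable from $G^{[n_k]}(E)$ for all large $k$.
\end{LEM}

\begin{proof}
Put $\theta_j=q_j\sum_{i>j}1/q_i$. Then $\theta_j\equiv q_j\theta$ modulo $1$, and $q_j/q_{j+1}\leq\theta_j\leq2q_j/q_{j+1}\leq1/2$. For $n\geq1$,
$$f_n(z)=\sum_j2^{-j}c_j(n)z^{q_j},\qquad c_j(n)=\sum_{\nu=0}^{n-1}e^{2\pi i\nu\theta_j}.$$
Besides $|c_j(n)|\leq n$, we have
\begin{equation}\label{cj}
|c_j(n)|=\frac{|\sin\pi n\theta_j|}{\sin\pi\theta_j}\leq\frac{q_{j+1}}{2q_j}\,|\sin\pi n\theta_j|.
\end{equation}

Let $n=q_k$. For $j<k$, the congruence $q_k\theta_j\equiv q_j\theta_k$ and \eqref{cj} give $|c_j(q_k)|\leq\pi q_k^2/q_{k+1}\leq1$. For $j\geq k$ we have $|c_j(q_k)|2^{-q_j}\leq q_j2^{-q_j}\leq1$. Summing over $j$ proves the first claim.

Now let $n=n_k$, and suppose that $0<r\leq|z|\leq r'<1$ and $|w|\leq R$ on $E$. Since $n_k\theta_k\leq2q_k/n_k\leq1/6$, we have $\mathrm{Re}\,c_k(n_k)\geq n_k/2$. By \eqref{cj}, the terms of $f_{n_k}$ with $j<k$ contribute at most $q_k$ in modulus. On $E$, those with $j>k$ contribute at most $n_k(r')^{n_k^2}$, which is below $1$ for large $k$. Put
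$$F_k(z,w)=wz^{-q_k},\qquad A_k=\lambda^{-n_kq_k}2^{-k}c_k(n_k),\qquad B_k=(R+q_k+1)r^{-q_k}.$$
For large $k$ we obtain $|F_k|\leq B_k$ and $|F_k\circ G^{[n_k]}-A_k|\leq B_k$ on $E$, while $|A_k|\geq2^{q_k^2-k-1}>2B_k$. So $F_k$ maps $E$ and $G^{[n_k]}(E)$ into disjoint closed discs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In the coordinates $(t,z,w)$ with $w=s/t$, the domain and the map in (1) become
$$\Omega_1=\{(t,z,w)\in\CC_*\times Y:|t|<1,\ |tw|<1\},\qquad\varphi_1(t,y)=(t/2,G(y)).$$
By Laurent expansion in $(t,z,s)$, the space $\OO(\CC_*\times Y)$ is dense in $\OO(\Omega_1)$. As $\varphi_1$ extends to an automorphism of $\CC_*\times Y$, the operator $C_{\varphi_1}$ has dense range.

For (2) we use a monomial automorphism of $\CC_*^2$, in the spirit of the example of C{\oe}ur\'e and Loeb \cite{CL}. On $\CC_*^2\times Y$ let
$$\varphi_2(a,b,y)=\bigl(b,\ b^2/(2a),\ G(y)\bigr),\qquad P=\{|a|<1,\ |b|<1,\ |aw|<1\},$$
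and put $\Omega_2=\bigcap_{n\in\ZZ}\varphi_2^{[n]}(P)$. The coordinates $(a,b,z,aw)$ identify $P$ with $\DD_*^3\times\DD$, so they realise $\Omega_2$ as a bounded set. We have
$$\varphi_2^{[n]}(a,b,y)=(a_n,a_{n+1},G^{[n]}(y)),\qquad a_n=2^{-n(n-1)/2}a^{1-n}b^n.$$
Hence $\Omega_2$ is defined by the inequalities
$$|a_n|\max(1,|w+f_n(z)|)<1,\qquad n\in\ZZ.$$
Their left sides tend to $0$ locally uniformly as $|n|\to\infty$, so $\Omega_2$ is open. Its fibre over any $y\in Y$ is a logarithmically convex Reinhardt open subset of $\CC_*^2$. This fibre is non-empty, because each $a_n$ is homogeneous of degree one in $(a,b)$. Consequently $\Omega_2$ is connected, and $\varphi_2$ is an automorphism of it.

A Cauchy sequence for the Kobayashi distance of $\Omega_2$ is Cauchy in each of the complete hyperbolic domains $\varphi_2^{[n]}(P)$. It therefore converges to a point lying in all of them. Thus $\Omega_2$ is complete.

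Let $(\Omega,\varphi)$ be either of the two pairs. The projection onto $Y$ intertwines $\varphi$ and $G$. By Lemma \ref{skew}, each compact $K\subset\Omega$ is then separable from $\ph{n_k}(K)$ for large $k$. Lemma \ref{glue} and Birkhoff's theorem give hypercyclicity with respect to $(n_k)_k$.

For $F\in\OO(\Omega)$ and $y\in Y$, let $TF(y)$ be the constant term of the Laurent series of $F$ on the fibre over $y$. It is the mean of $F$ over any torus $\{|t|=c\}$, respectively $\{|a|=c,|b|=c'\}$, in that fibre. The same torus serves for nearby $y$, so $T:\OO(\Omega)\to\OO(Y)$ is a continuous operator, with $T1=1$. The map $\varphi$ sends such a torus over $y$ onto one over $G(y)$ and preserves normalised Haar measure. Hence $T(F\circ\varphi)=(TF)\circ G$, and
$$T(F\circ\ph{q_k})(1/2,0)=TF\bigl(\lambda^{q_k}/2,\ f_{q_k}(1/2)\bigr).$$
By Lemma \ref{skew} the right side is bounded in $k$. A non-zero continuous functional cannot be bounded on a dense set, so $\{F\circ\ph{q_k}\}_k$ is not dense.
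\end{proof}

\begin{PROBLEM}
Is there a bounded pseudoconvex domain in $\CC^2$ with a hypercyclic composition operator which is not hereditarily hypercyclic?
\end{PROBLEM}

\section{The case of manifolds of finite type}\label{sec_fin}

The planar alternative between simple and infinite connectivity persists in the middle homology. The proof adapts the Morse-theoretic argument for Runge pairs (cf. \cite{AN}).

\begin{PROP}\label{hom}
If an $N$-dimensional Stein manifold $\Omega$ carries a hypercyclic composition operator, then for each field $\FF$ the space $H_N(\Omega;\FF)$ is zero or infinite-dimensional.
\end{PROP}

\begin{proof}
Suppose that the dimension $d$ is finite. Let $K$ be an $\Omega$-convex compact set containing cycles which represent a basis. By Theorem \ref{zajac}, some iterate $\psi$ makes $K$ and $\psi(K)$ disjoint with $\Omega$-convex union. Choose disjoint neighbourhoods $V_0$ of $K$ and $V_1\subset\psi(\Omega)$ of $\psi(K)$. Apply (s2) to $K\cup\psi(K)\subset V_0\cup V_1$, and perturb the resulting function $\tau$ so that it is Morse and $0$ is a regular value. Put $W_i=V_i\cap\{\tau\leq0\}$.

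All critical points of $\tau$ have index at most $N$, so $H_{N+1}(\Omega,W_0\cup W_1;\FF)=0$. Thus $H_N(W_0;\FF)\oplus H_N(W_1;\FF)$ injects into $H_N(\Omega;\FF)$. But the inclusion $W_0\to\Omega$ and the map $\psi^{-1}:W_1\to\Omega$ are both surjective on $H_N$. Hence $2d\leq d$.
\end{proof}

For domains in $\CC^N$, $N\geq3$, there is no further topological restriction.

\begin{THE}\label{isotopy}
Let $\Omega\subset\CC^N$, $N\geq3$, be a smoothly bounded pseudoconvex domain. Then $\overline\Omega$ is smoothly isotopic to the closure of a pseudoconvex domain carrying a hypercyclic composition operator if and only if $H_N(\Omega;\FF)=0$ for every field $\FF$.
\end{THE}

\begin{proof}
Necessity follows from Proposition \ref{hom}. Conversely, by the universal coefficient theorem the condition gives $H_N(\Omega;A)=0$ for all abelian groups $A$. A slight shrinking makes $\Omega$ strictly pseudoconvex, so $\overline\Omega$ has a defining Morse function with all indices at most $N$. Cieliebak and Eliashberg \cite[Theorem 1.3]{CE} proved that a compact domain with these two properties is smoothly isotopic to a polynomially convex one. The interior $D$ of the latter is pseudoconvex and Runge in $\CC^N$.

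Let $p$ be a point of $\overline D$ farthest from the origin. There are balls $B'\subset D\subset B$, of different radii, whose boundaries are tangent at $p$. The homothety $\varphi$ with centre $p$ which sends $B$ onto $B'$ maps $D$ into itself. Its image $\varphi(D)$ is Runge in $\CC^N$, and all its orbits tend to $p$. By Theorem \ref{main}, $C_\varphi$ is hypercyclic.
\end{proof}

We turn to the symplectic obstruction. A smooth strictly plurisubharmonic function $\rho$ defines a $1$-form $\alpha_\rho=-d\rho\circ J$, where $J$ is the complex structure, and $d\alpha_\rho$ is a K\"ahler form. A compact regular sublevel set of $\rho$ is then a Liouville domain, and its Liouville vector field is the gradient of $\rho$. We write $SH$ for symplectic homology with coefficients in $\ZZ/2$.

We need the following vanishing theorem \cite[Theorem 9.11(a)]{CO}. If $W$ is a Liouville subdomain of a Liouville domain $W'$, and a compactly supported Hamiltonian isotopy of the completion of $W'$ displaces $W$ from itself, then $SH(W)=0$.

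\begin{THE}\label{SH}
Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function of $\Omega$ whose critical points all lie in $\{\rho<c\}$, and let $W=\{\rho\leq c\}$. If $\Omega$ carries a hypercyclic composition operator, then $SH(W,\alpha_\rho)=0$.
\end{THE}

\begin{proof}
By Theorem \ref{zajac}, some iterate $\psi$ makes $W$ and $\psi(W)$ disjoint with $\Omega$-convex union. We first turn $\psi$ into an exact symplectic embedding of $W$ into its own complement.

Choose neighbourhoods $V_0\Subset\Omega$ of $W$ and $V_1\Subset\psi(\Omega)$ of $\psi(W)$ with disjoint closures. Let $\tau$ be given by (s2) for $W\cup\psi(W)\subset V_0\cup V_1$. Let $\rho_0$ be a smooth function equal to $\rho\circ\psi^{-1}$ on $V_1$, and to $\rho$ on $V_0$ and outside a compact set. Take $c'$ such that $\{\rho<c'\}$ contains $V_0$, $V_1$ and the support of $\rho_0-\rho$. Let $\beta$ be a smooth compactly supported function equal to $1$ on $\{\rho\leq c'+1\}$. Finally, let $\chi$ be a smooth convex function which vanishes on $(-\infty,0]$ and has $\chi'>0$ on $(0,\infty)$. Put
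$$\sigma_0=\rho_0+A\beta\,\chi(\tau)+A'\chi(\rho-c'),\qquad\sigma_1=\rho+A'\chi(\rho-c').$$

The function $\rho_0$ is strictly plurisubharmonic outside a compact subset of $\{\tau>0\}$. So for large $A$ the function $\rho_0+A\chi(\tau)$ is strictly plurisubharmonic on $\Omega$. The error caused by $\beta$ is confined to a compact subset of $\{\rho\geq c'+1\}$, and a large $A'$ absorbs it. Thus $\sigma_0$ and $\sigma_1$ are strictly plurisubharmonic. Their difference has compact support in $\Omega\setminus W$. Moreover, $\sigma_0=\rho\circ\psi^{-1}$ near $\psi(W)$ and $\sigma_1=\rho$ near $W$.

Write $\alpha=\alpha_{\sigma_1}$. Moser's argument, applied to the forms of the functions $(1-t)\sigma_0+t\sigma_1$, gives a diffeomorphism $\Theta$ with compact support in $\Omega\setminus W$ such that $\Theta^*\alpha-\alpha_{\sigma_0}$ is exact. Hence $\iota=\Theta\circ\psi$ embeds $W$ into $\Omega\setminus W$, and $\iota^*\alpha-\alpha$ is exact on $W$.

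We now displace $\iota(W)$ by the standard conjugation with the Liouville flow. Let $W'=\{\rho\leq c''\}$ contain $W\cup\iota(W)$ in its interior, and let $Z_t$ be the Liouville flow on the completion of $(W',\alpha)$. For $t\geq0$ we have $Z_{-t}(W)\subset W$. As $\sigma_1$ has no critical points outside $W$, the sets $Z_t(\iota(W))$ leave every compact set as $t\to\infty$. Consider the embeddings
$$\iota_t=Z_t\circ\iota\circ Z_{-t}|_W,\qquad t\geq0.$$
Since $Z_t^*\alpha=e^t\alpha$, each form $\iota_t^*\alpha-\alpha$ is exact. Also $\iota_t(W)\subset Z_t(\iota(W))$ misses $\iota(W)$ for large $t$. An isotopy of exact embeddings of codimension zero is generated by Hamiltonians on its images, and these extend with compact support. So $\iota(W)$ is displaceable in the completion of $W'$.

Adding to $\alpha$ the differential of a function supported in the interior of $W'$, we make $\iota(W)$ a Liouville subdomain isomorphic to $(W,\alpha_\rho)$. The vanishing theorem finishes the proof.
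\end{proof}

\begin{THE}\label{affine}
Let $X$ be a smooth connected complex affine variety.
\begin{enumerate}
\item[(1)] If $C_\varphi$ is hypercyclic for some holomorphic map $\varphi:X\to X$, then a general point of $X$ lies in the image of a non-constant polynomial map $\CC\to X$. In particular, $X$ has logarithmic Kodaira dimension $-\infty$.
\item[(2)] If $\dim X=2$, then such a $\varphi$ exists if and only if $X$ is biholomorphic to $B\times\CC$ for a smooth affine curve $B$.
\end{enumerate}
\end{THE}

For example, contractible affine varieties of non-negative logarithmic Kodaira dimension carry no hypercyclic composition operator, although Proposition \ref{hom} says nothing about them.

\begin{proof}
(1) Embed $X$ as a closed algebraic subvariety of $\CC^M$. The function $\rho=\|z\|^2$ has finitely many critical values on $X$. By Theorem \ref{SH}, a large sublevel set $W$ has $SH(W)=0$. Zhou \cite[Theorem 5.4]{Zh} proved that a Liouville domain with $SH=0$, over any coefficient ring, is $(1,\Lambda)$-uniruled in the sense of McLean for some $\Lambda$. McLean \cite[Theorem 3.3 in the arXiv version]{Mc} proved that if the Liouville domain $W$ of a smooth affine variety has this property, then the variety is algebraically $1$-uniruled. This gives the required maps $\CC\to X$, and such varieties have logarithmic Kodaira dimension $-\infty$ (see again \cite{Mc}).

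(2) On $B\times\CC$, translation by $1$ in the second variable induces a hypercyclic operator, by Lemma \ref{glue} and Birkhoff's theorem.

Conversely, suppose that $\varphi$ exists. By (1) we may apply the structure theorem of Fujita, Miyanishi and Sugie for smooth affine surfaces of logarithmic Kodaira dimension $-\infty$ \cite[Chapter 3, \S1]{Mi}. It provides a surjective morphism $g:X\to B$ onto a smooth curve and a non-empty finite set $\Sigma\subset B$ with two properties. First, $U=g^{-1}(B\setminus\Sigma)$ is isomorphic over $B$ to $(B\setminus\Sigma)\times\CC$. Second, every fibre is, as a set, a disjoint union of curves isomorphic to $\CC$.

Let $\FF$ be a field. By the Thom isomorphism, $H_2(X,U;\FF)$ has a basis of small transversal discs, one for each component of $g^{-1}(\Sigma)$. Proposition \ref{hom} gives $H_2(X;\FF)=0$, so the boundary map
$$H_2(X,U;\FF)\to H_1(U;\FF)=H_1(B\setminus\Sigma;\FF)$$
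is injective. It sends the disc of a component of multiplicity $m$ over $b$ to $m\gamma_b$, where $\gamma_b$ is a small loop around $b$. Hence each fibre is irreducible. Taking $\FF=\ZZ/p$ for all primes $p$ shows that each multiplicity is $1$. Finally, $B$ is not compact, since otherwise $\sum_b\gamma_b=0$.

Thus $B$ is affine and all fibres of $g$ are reduced affine lines. By \cite{KM}, $g$ is then a locally trivial bundle whose structure group is the affine group of $\CC$. On an open Riemann surface $H^1(B,\OO^*)=H^1(B,\OO)=0$, so this bundle is holomorphically trivial.
\end{proof}

\end{document}
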